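# Sharp conditions for the stability of distances of Sobolev Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed $n$-manifold, we prove that the distance function depends Hölder continuously on the metric tensor, from $L^1$ to $C^0$, on sets where $g$ and $g^{-1}$ are bounded in $W^{1,p}$ with $p>n-1$. This proves a conjecture of Dong, Li and Xu, in a larger range of exponents and under weak convergence. The same estimate holds when $g^{-1}$ is only bounded in $L^q$, provided $\frac{n-1}{p}+\frac{n-3/2}{q}<1$. Both conditions on the exponents are necessary.

## 1. Introduction

Let $(M,g_0)$ be a closed connected smooth Riemannian manifold of dimension $n\ge2$, with distance $d_0$. Norms, balls and integrals refer to $g_0$ unless stated otherwise.

Let $g\in W^{1,p}$, $p>n-1$, be a symmetric 2-tensor that is positive definite almost everywhere. By the Federer–Ziemer theorem [EG, §§4.7–4.8], $\mathcal H^1$-almost every point is a Lebesgue point of $g$. We give $g$ its Lebesgue value at these points and the value $0$ elsewhere. Following [DLX], set
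$$
L_g(\gamma)=\int g(\dot\gamma,\dot\gamma)^{1/2}dt,\qquad d_g(x,y)=\inf L_g(\gamma),
$$
where the infimum is over piecewise smooth curves from $x$ to $y$.

### Previous results

Dong, Li and Xu [DLX, Theorem 1.1] consider smooth metrics with $g_k\to g$ and $g_k^{-1}\to g^{-1}$ strongly in $W^{1,p}$, where $\frac{2n(n-1)}{2n-1}<p\le n$. They prove that a subsequence of $d_{g_k}$ converges uniformly to a distance $d\le d_g$, and that $d=d_g$ if $g$ and $g^{-1}$ are continuous. They conjecture that continuity is unnecessary [DLX, Remark 1.2]. For conformal metrics with sufficiently small concentration of scalar curvature in $L^{n/2}$, they prove $d=d_g$ [DLX, Theorem 1.3]. This answered a question of Aldana, Carron and Tapie [ACT].

Allen [Al] obtained Hölder upper bounds for $d_g$ from an $L^s$ bound on $g$ with $s>n/2$. Allen–Bryden [AB] and Allen–Naples [AN] proved subsequential almost-everywhere convergence of distances under integral convergence to a smooth metric $g$, assuming the pointwise bound $g_k\ge(1-1/k)g$. Allen, Falcao, Pacheco and Sanchez [AFPS] obtain lower bounds for distances when such a bound holds off a set of small $\mathcal H^1$ measure. To my knowledge, the conjecture of [DLX] has remained open.

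### New results

For $1\le p\le\infty$, $0<q<\infty$ and $\Lambda>0$, define classes of almost everywhere positive definite tensors by
$$
\mathcal A^p(\Lambda)=\{g:\|g\|_{W^{1,p}}+\|g^{-1}\|_{W^{1,p}}\le\Lambda\},
$$
$$
\mathcal B^{p,q}(\Lambda)=\{g:\|g\|_{W^{1,p}}+\|g^{-1}\|_{L^q}\le\Lambda\}.
$$
Put
$$
\kappa(p,q)=\frac{n-1}{p}+\frac{n-3/2}{q}.
$$

**Theorem 1.** *Let $\mathcal C$ be one of the following classes:*

* **(A)** *$\mathcal A^p(\Lambda)$ with $p>n-1$;*
* **(B)** *$\mathcal B^{p,q}(\Lambda)$ with $\kappa(p,q)<1$.*

*There are $C,\theta>0$, depending only on $(M,g_0)$, the exponents and $\Lambda$, such that*
$$
\sup_{M\times M}|d_g-d_{g'}|\le C\|g-g'\|_{L^1}^{\theta}\qquad\text{for all }g,g'\in\mathcal C. \tag{1}
$$
*Moreover, $d_g\le Cd_0^{1/2}$, and $d_g$ is unchanged if all Lipschitz curves are admitted. In case (A), also $d_g\ge C^{-1}d_0^{\,1+1/(2p)}$.*

Both classes are compact in $L^1$, by Rellich's theorem, Fatou's lemma and weak lower semicontinuity of norms. So if $g_k\in\mathcal C$ and $g_k\rightharpoonup g$ weakly, then $g\in\mathcal C$ and **the whole sequence $d_{g_k}$ converges uniformly to $d_g$**. In particular, the conjecture of [DLX] holds.

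Case (B) assumes nothing about derivatives of $g^{-1}$. By Sobolev embedding, it still covers the whole range of [DLX, Theorem 1.1]. It also allows $d_g$ to vanish between distinct points. For example, a metric of the form $\operatorname{dist}(\cdot,\text{segment})\,g_0$ is admitted with $p=\infty$ and $n-\frac32<q<n-1$.

**Theorem 2 (sharpness).** *If $p\le n-1$ in (A), or $\kappa(p,q)\ge1$ in (B), then for some $\Lambda$ estimate (1) fails for all $C,\theta>0$, even among smooth metrics. Moreover, there are smooth metrics $g_k$, a continuous $g$, and points $x,y$ with $d_{g_k}(x,y)\le\frac12d_g(x,y)\ne0$ in each of these situations:*

1. *$n\ge3$, $p\le n-1$, and $g_k^{\pm1}\to g^{\pm1}$ strongly in $W^{1,p}$;*
2. *$\kappa(p,q)>1$, $g_k\to g$ strongly in $W^{1,p}$, and $g_k^{-1}\to g^{-1}$ strongly in $L^q$.*

Thus the range of validity of (1) is determined completely. I do not decide whether convergence without a rate holds on the line $\kappa=1$, or under strong convergence in (A) when $(n,p)=(2,1)$.

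As an application, the small constant in the distance statement of [DLX, Theorem 1.3] can be replaced by the optimal one. Let $Y_n=n(n-1)\operatorname{Vol}(\mathbb S^n)^{2/n}$.

**Corollary 3.** *Let $n\ge3$. Let $g_k=u_k^{4/(n-2)}g_0$ be smooth metrics of unit volume whose scalar curvatures satisfy $\sup_k\int|R_k|^{n/2}dV_{g_k}<\infty$. Suppose that $(R_k)_+^{n/2}dV_{g_k}\rightharpoonup\mu_+$ and that $\mu_+(\{x\})<Y_n^{n/2}$ for every $x$.*

*Then, along a subsequence, $u_k\to u$ in $L^{2n/(n-2)}$ and $d_{g_k}\to d_g$ uniformly, where $g=u^{4/(n-2)}g_0$. The function $d_g$ is a distance. The constant $Y_n^{n/2}$ is optimal.*

Precompactness at this threshold is due to [ACT]. The corollary identifies the limit.

**Method.** We mollify $g$ at scale $r$ and add a small multiple of $g_0$ that dominates the oscillation of $g$. The main point, Lemma 6, is that minimizing geodesics of this metric have $g_0$-length $O(r)$ in every ball of radius $r$, however anisotropic or degenerate $g$ is. This turns volume integrals into estimates along geodesics.

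## 2. Regularization

Sections 2–4 prove Theorem 1. The conditions on the exponents are strict, so we may assume $p<\infty$. In both cases $p>n-1$.

Changing $g_0$ only changes constants. We therefore assume that $M\subset\mathbb R^N$ carries the induced metric. After a dilation, its $2$-neighbourhood is tubular, with smooth nearest-point projection $\pi$. The distance $d_0(x,y)$ is comparable to $|x-y|$. We write $d\ell$ for $g_0$-arclength.

Extend $g$ to a field of symmetric $N\times N$ matrices on $M$ by
$$
G(v,v)=g(v^\top,v^\top)+|v^\perp|^2,
$$
and put $\phi=\operatorname{tr}G^{-1}$. Fix any $f$ with $\|f\|_{L^p}\le C$ such that
$$
f\ge1+|G|+|\nabla G|,\qquad\text{and in case (A) also}\quad f\ge\phi+|\nabla\phi|.
$$
In case (B) we have $\|\phi\|_{L^q}\le C$.

In Sections 2–4, the scales $r,\rho,R$ belong to $\{1,\frac12,\frac14,\dots\}$. A positive function $\Phi$ is called *$r$-tempered* if
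$$
\Phi(x)\le C_K\Phi(x')\quad\text{whenever } d_0(x,x')\le Kr,
$$
with constants independent of $r$. Define the smooth functions
$$
a_r(x)=\left(r^{-n}\int_M\Big(1+\frac{|x-y|^2}{r^2}\Big)^{-n}f(y)^p\,dy\right)^{1/p}.
$$
It follows directly from this formula that $a_r$ is $r$-tempered and comparable to $a_{r/2}$, and that
$$
a_r\ge c,\qquad a_1\le C,\qquad\|a_r\|_{L^p}\le C,\qquad r^{-n}\int_{B(x,Kr)}f\le C_Ka_r(x). \tag{2}
$$

Let $\eta\ge0$ be a smooth function of integral one, supported in the unit ball of $\mathbb R^N$. For an integrable scalar or matrix function $F$ on $M$, set
$$
F_r(x)=\int F(\pi(x+rz))\,\eta(z)\,dz.
$$
This is smooth. It is the average of $F$ against a probability density that is bounded by $Cr^{-n}$ and supported in $B(x,Cr)$. In particular, $F_r\to F$ at Lebesgue points. If $|F|+|\nabla F|\le f$, then (2) and the Poincaré inequality give
$$
|F_r|\le Ca_r,\qquad |F_r(x)-F_{r'}(x')|\le C_K\,r a_r(x) \tag{3}
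$$
for $r'\in\{r,r/2\}$ and $d_0(x,x')\le Kr$.

Now put
$$
\psi_r=r\sum_{\rho\ge r}a_\rho,\qquad W_r=\sum_{\rho\ge r}\rho a_\rho,\qquad W=\sum_\rho\rho a_\rho,
$$
and define the smooth Riemannian metrics
$$
h_r=(G_r+\psi_rI)|_{TM}.
$$
The function $\psi_r$ is $r$-tempered and comparable to $\psi_{r/2}$. By (2) and (3),
$$
cr\le ra_r\le\psi_r\le W_r,\qquad \|\psi_r\|_{L^p}\le Cr\log\frac2r,\qquad |h_r-h_{r/2}|\le C\min(\psi_r,\psi_{r/2}). \tag{4}
$$
Telescoping (3) gives $|F_r|\le CW_r$. Consequently, at every point,
$$
g\le CWg_0,\qquad h_r\le CWg_0,\qquad\text{and in case (A)}\quad\phi_r\le CW. \tag{5}
$$

Let $\lambda_r\ge\psi_r$ be the smallest eigenvalue of $G_r+\psi_rI$. It is $r$-tempered by (3) and (4). Since $G\ge\phi^{-1}I$ almost everywhere, Jensen's inequality for $t\mapsto t^{-1/s}$ gives, for each $s>0$ with $\phi^s\in L^1$,
$$
G_r\ge\big((\phi^s)_r\big)^{-1/s}I,\qquad \lambda_r^{-s}\le(\phi^s)_r. \tag{6}
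$$

Finally, put $\varepsilon=\frac12\big(1-\frac{n-1}p\big)\in(0,\frac12)$.

**Lemma 4.** *For $h=g$ or $h=h_r$,*
$$
\operatorname{diam}_hB(x,\rho)\le C\rho\,W_\rho(x)^{1/2},\qquad d_h\le Cd_0^{1/2}.
$$

*Proof.* Let $\sigma$ be a minimizing $g_0$-geodesic between two points of $B(x,K\rho)$. We show that
$$
\int_\sigma W\,d\ell\le C_K\rho W_\rho(x). \tag{7}
$$
For the terms of $W$ with scale at least $\rho$, this follows from temperedness. For a scale $\rho'<\rho$ we have
$$
\int_\sigma\Big(1+\frac{|z-y|^2}{\rho'^2}\Big)^{-n}d\ell(z)\le C_K\rho'\Big(1+\frac{|x-y|^2}{\rho^2}\Big)^{-n}.
$$
Indeed, the left side is always at most $C\rho'$, because $\sigma$ has length at most $2s$ in any ball of radius $s$. If $|x-y|\ge6K\rho$, it is also at most $C_K\rho(\rho'/|x-y|)^{2n}$.

It follows that $\int_\sigma a_{\rho'}^p\,d\ell\le C_K\rho'^{\,1-n}\rho^na_\rho(x)^p$. By Hölder's inequality,
$$
\int_\sigma\rho'a_{\rho'}\,d\ell\le C_K(\rho'/\rho)^{2\varepsilon}\rho^2a_\rho(x).
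$$
Summing over $\rho'<\rho$ proves (7).

By (5), $L_h(\sigma)^2\le CL_{g_0}(\sigma)\int_\sigma W\,d\ell$. Taking $K=1$ gives the first assertion. Taking $\rho=1$ and $K>\operatorname{diam}M$ gives the second. ∎

For $T\ge T_0:=\max(1,\sup a_1)$, define the closed set
$$
\Omega_T=\{x:\rho a_\rho(x)\le T\rho^\varepsilon\text{ for all }\rho\}.
$$
Summing geometric series gives
$$
W\le CT,\qquad \psi_r+(W-W_r)\le CTr^\varepsilon\qquad\text{on }\Omega_T. \tag{8}
$$
The next lemma is a version of the usual covering estimate for Sobolev functions (compare [DLX, Lemma 2.2]). Stopping at the largest bad scale also controls the diameters of the balls in the metrics $h_r$.

**Lemma 5.** *The set $M\setminus\Omega_T$ is covered by countably many balls $B_i=B(x_i,\rho_i)$ such that, for all $r$,*
$$
\sum_i\rho_i\le CT^{-p},\qquad\sum_i\operatorname{diam}_{h_r}B_i\le CT^{1/2-p}.
$$

*Proof.* Let $Z_\rho$ be the set of points at which $\rho$ is the largest scale with $\rho a_\rho>T\rho^\varepsilon$. These sets cover $M\setminus\Omega_T$, and $Z_1$ is empty. On $Z_\rho$ we have $W_\rho\le CW_{2\rho}\le CT$.

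Cover $Z_\rho$ by balls of radius $\rho$ centred at a maximal $\rho$-separated subset, and let $N_\rho$ be their number. The concentric balls of radius $\rho/2$ are disjoint, and $a_\rho\ge cT\rho^{\varepsilon-1}$ on them. By (2),
$$
N_\rho\rho^nT^p\rho^{(\varepsilon-1)p}\le C,\qquad\text{that is,}\qquad N_\rho\rho\le CT^{-p}\rho^{\varepsilon p}.
$$
Sum over $\rho$ and apply Lemma 4. ∎

## 3. Minimizing geodesics of the regularized metrics

**Lemma 6.** *There is $c_0>0$, independent of $r$, with the following property. If the endpoints of a minimizing $h_r$-geodesic are at $d_0$-distance at most $c_0r$, then its $g_0$-length is less than $r$.*

*Proof.* Let $\gamma:[0,1]\to M$ be such a geodesic from $x$ to $y$, with constant $h_r$-speed. It minimizes the energy $\mathcal E(\gamma)=\int_0^1h_r(\dot\gamma,\dot\gamma)\,dt$ among curves with the same endpoints. Assume $c_0\le1$, and suppose that the $g_0$-length $\ell$ of $\gamma$ is at least $r$.

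Let $R\ge r$ be the largest scale not exceeding $\ell$. Put
$$
v=y-x\in\mathbb R^N,\qquad \bar G=G_R(x),\qquad b=\sum_{r\le\rho\le R}\rho a_\rho,\qquad P=\int_0^1\psi_r(\gamma)|\dot\gamma|^2dt>0.
$$
The curve stays within distance $\max(2,\operatorname{diam}M)\,R$ of $x$. Telescoping (3) therefore gives
$$
|G_r(z)-\bar G|\le Cb(z)\qquad\text{for all $z$ on }\gamma. \tag{9}
$$

*Step 1: $P$ controls the oscillation.* Fix $\rho$ with $r\le\rho\le R$. Divide $[0,1]$ into intervals $J$ on each of which $\gamma$ has $g_0$-length between $\rho$ and $2\rho$. Since $|J|\le1$,
$$
\int_J|\dot\gamma|^2\ge\Big(\int_J|\dot\gamma|\Big)^2\ge\rho\int_J|\dot\gamma|\ge\rho^2.
$$
On each $J$, the function $a_\rho\circ\gamma$ is comparable to a constant. Hence
$$
\int_0^1\rho a_\rho(\gamma)|\dot\gamma|\,dt+\rho^2\max_\gamma a_\rho\le C\int_0^1a_\rho(\gamma)|\dot\gamma|^2dt.
$$
Multiply by $r$ and sum over $\rho$. Also use the temperedness of $\psi_r$ on the first interval of the division for $\rho=r$. This gives
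$$
r\int_0^1b(\gamma)|\dot\gamma|\,dt+r^2\max_\gamma b+r^2\psi_r(x)\le CP. \tag{10}
$$

*Step 2: a lower bound for the energy.* Since $G_r\ge0$,
$$
G_r(\dot\gamma,\dot\gamma)\ge2G_r(v,\dot\gamma)-G_r(v,v).
$$
Integrate along $\gamma$, using $\int_0^1\dot\gamma\,dt=v$, the bound $|v|\le c_0r$, and (9)–(10):
$$
\begin{aligned}
\mathcal E(\gamma)-P&\ge\bar G(v,v)-C|v|\int_0^1b(\gamma)|\dot\gamma|\,dt-C|v|^2\max_\gamma b\\
&\ge G_r(x)(v,v)-Cc_0P.
\end{aligned} \tag{11}
$$

*Step 3: a competitor.* Let $\sigma:[0,1]\to M$ be a minimizing $g_0$-geodesic from $x$ to $y$, with speed $\delta=d_0(x,y)\le c_0r$. Its acceleration in $\mathbb R^N$ is at most $C\delta^2$, and $\int_0^1(\dot\sigma-v)\,dt=0$. So $|\dot\sigma-v|\le C\delta^2$. By (3) and (4),
$$
\begin{aligned}
\mathcal E(\sigma)&\le\int_0^1G_r(x)(\dot\sigma,\dot\sigma)\,dt+C\psi_r(x)\delta^2\\
&\le G_r(x)(v,v)+C|G_r(x)|\delta^4+C\psi_r(x)\delta^2.
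\end{aligned}
$$
Here $|G_r(x)|\delta^2\le Cr^2a_r(x)\le C\psi_r(x)$. Thus (10) gives
$$
\mathcal E(\sigma)\le G_r(x)(v,v)+Cc_0^2P.
$$
Together with (11) and $\mathcal E(\gamma)\le\mathcal E(\sigma)$, this yields $P\le Cc_0P$. That is impossible for small $c_0$. ∎

Cover $M$ with bounded overlap by closed balls of radius $c_0r/2$. Apply Lemma 6 to the arc of a geodesic between its first and last visit to each ball. We obtain
$$
\int_\gamma\Phi\,d\ell\le Cr^{1-n}\int_M\Phi \tag{12}
$$
for every minimizing $h_r$-geodesic $\gamma$ and every $r$-tempered $\Phi$.

We now show that the added term $\psi_rg_0$ contributes little to lengths. Define
$$
S_r=\sup_\gamma\int_0^L\psi_r(\gamma)|\dot\gamma|^2dt,
$$
where $\gamma:[0,L]\to M$ ranges over minimizing $h_r$-geodesics of unit $h_r$-speed.

**Proposition 7.** *There is $\alpha>0$ such that $S_r\le Cr^\alpha$.*

*Proof.* Lemma 4 gives $L\le C$. Since $\lambda_r|\dot\gamma|^2\le1$,
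$$
\psi_r|\dot\gamma|^2\le\psi_r/\lambda_r\le1. \tag{13}
$$

*Case (A).* By (5), (6) with $s=1$, and (8), we have $\psi_r/\lambda_r\le CT^2r^\varepsilon$ on $\Omega_T$. The time that $\gamma$ spends in a ball $B_i$ of Lemma 5 is at most $\operatorname{diam}_{h_r}B_i$, because $\gamma$ is minimizing. Hence
$$
S_r\le CT^2r^\varepsilon+CT^{1/2-p}.
$$
Take $T=T_0r^{-\varepsilon/4}$.

*Case (B).* Define $\beta$ by
$$
\frac{\beta+1/2}{p}+\frac\beta q=1.
$$
The hypothesis $\kappa(p,q)<1$ says exactly that $\beta>n-\frac32$.

The function $\Phi=\psi_r^{\beta+1/2}\lambda_r^{-\beta}$ is $r$-tempered. By (6), $\int\lambda_r^{-q}\le C\int\phi^q\le C$. Hölder's inequality and (4) therefore give
$$
\int_M\Phi\le\|\psi_r\|_{L^p}^{\beta+1/2}\,\|\lambda_r^{-1}\|_{L^q}^{\beta}\le C\Big(r\log\frac2r\Big)^{\beta+1/2}.
$$
Let $0<\tau\le1$. Where $\psi_r\le\tau\lambda_r$, the integrand of $S_r$ is at most $\tau$. Elsewhere, (13) gives
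$$
\psi_r|\dot\gamma|^2\le\psi_r^{1/2}|\dot\gamma|\le\tau^{-\beta}\Phi|\dot\gamma|.
$$
By (12),
$$
S_r\le C\tau+C\tau^{-\beta}\,r^{\beta-(n-3/2)}\Big(\log\frac2r\Big)^{\beta+1/2}.
$$
Take $\tau$ to be a sufficiently small positive power of $r$. ∎

## 4. Proof of Theorem 1

**Step 1: the distances $d_{h_r}$ converge.** Let $\gamma:[0,L]\to M$ be a unit-speed minimizing $h_r$-geodesic. By (4),
$$
L_{h_{r/2}}(\gamma)\le\int_0^L\big(1+C\psi_r|\dot\gamma|^2\big)^{1/2}dt\le L+CS_r.
$$
The same argument applies with $r$ and $r/2$ interchanged. So $|d_{h_r}-d_{h_{r/2}}|\le Cr^\alpha$ by Proposition 7. Hence $d_{h_r}$ has a uniform limit $d_*$, and
$$
|d_{h_r}-d_*|\le Cr^\alpha. \tag{14}
$$

**Step 2: $d_*(x,y)\le L_g(\gamma)$ for every Lipschitz curve $\gamma$ from $x$ to $y$.** By (3) and (8), $|h_r-g|\le CTr^\varepsilon$ at the Lebesgue points of $g$ in $\Omega_T$. The non-Lebesgue points form an $\mathcal H^1$-null set. By the area formula, $\dot\gamma=0$ almost everywhere on its preimage.

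The function $u(t)=d_{h_r}(x,\gamma(t))$ is Lipschitz, and $|u'|\le h_r(\dot\gamma,\dot\gamma)^{1/2}$ almost everywhere. Its image contains $[0,d_{h_r}(x,y)]$. The image of $\gamma^{-1}(B_i)$ has diameter at most $\operatorname{diam}_{h_r}B_i$. So Lemma 5 gives
$$
\begin{aligned}
d_{h_r}(x,y)&\le\int_{\gamma^{-1}(\Omega_T)}|u'|\,dt+CT^{1/2-p}\\
&\le L_g(\gamma)+C(Tr^\varepsilon)^{1/2}L_{g_0}(\gamma)+CT^{1/2-p}.
\end{aligned}
$$
Let $r\to0$, and then $T\to\infty$.

**Step 3: $d_g\le d_*$.** Let $\gamma$ be a unit-speed minimizing $h_r$-geodesic from $x$ to $y$. For $|z|\le1$, the curve $\gamma_z=\pi(\gamma+rz)$ is smooth and satisfies $|\dot\gamma_z-\dot\gamma|\le Cr|\dot\gamma|$. Thus
$$
g(\dot\gamma_z,\dot\gamma_z)\le G(\gamma_z)(\dot\gamma,\dot\gamma)+Cr|G(\gamma_z)|\,|\dot\gamma|^2.
$$
Averaging in $z$ gives
$$
\int g(\dot\gamma_z,\dot\gamma_z)\,\eta(z)\,dz\le G_r(\gamma)(\dot\gamma,\dot\gamma)+Cra_r(\gamma)|\dot\gamma|^2\le1+C\psi_r(\gamma)|\dot\gamma|^2.
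$$
By Jensen's inequality and Fubini's theorem, some $z$ satisfies $L_g(\gamma_z)\le d_{h_r}(x,y)+CS_r$. The endpoints of $\gamma_z$ lie within $Cr$ of $x$ and $y$. By Lemma 4,
$$
d_g(x,y)\le d_{h_r}(x,y)+CS_r+Cr^{1/2}.
$$
Let $r\to0$.

Steps 2 and 3 show that $d_g=d_*$, and that Lipschitz curves give the same infimum.

**Step 4: the estimate (1).** Given $g,g'\in\mathcal C$, choose one function $f$ that is admissible for both. The regularizations $h_r$ and $h_r'$ then have the same $\psi_r$. With $t=\|g-g'\|_{L^1}$, we have
$$
|h_r-h_r'|\le Cr^{-n}t,\qquad h_r,h_r'\ge cr\,g_0.
$$
Both metrics have bounded diameter, so $|d_{h_r}-d_{h'_r}|\le Cr^{-n-1}t$. By (14),
$$
|d_g-d_{g'}|\le Cr^\alpha+Cr^{-n-1}t.
$$
For $0<t\le1$, choose $r$ comparable to $t^{1/(n+1+\alpha)}$. This proves (1) with $\theta=\alpha/(n+1+\alpha)$. For $t>1$, use the bound $d_g\le Cd_0^{1/2}$ of Lemma 4.

**Step 5: the lower bound in case (A).** By (5), (6) and (8), we have $g\ge(CT)^{-1}g_0$ at the Lebesgue points in $\Omega_T$. Repeat Step 2 with $u(t)=d_0(x,\gamma(t))$, using $\sum\rho_i\le CT^{-p}$. This gives
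$$
d_0(x,y)\le CT^{1/2}d_g(x,y)+CT^{-p}.
$$
Take $T=C_1d_0(x,y)^{-1/p}$ with $C_1$ large. Then $d_g\ge C^{-1}d_0^{\,1+1/(2p)}$. ∎

## 5. Proof of Theorem 2

After changing $g_0$, we may assume that $M$ contains a large Euclidean ball. The curves used below lie near its centre.

### The class $\mathcal A^p$ with $p\le n-1$

Use coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$. Choose smooth $\varphi_k:\mathbb R^{n-1}\to[0,1]$ with $\varphi_k(0)=1$, with supports shrinking to $0$, and with $\|\nabla\varphi_k\|_{L^{n-1}}$ bounded. If $n\ge3$, logarithmic cutoffs make this norm tend to zero.

Let $\zeta\in C_c^\infty((-1,2);[0,1])$ equal $1$ on $[0,1]$, and set
$$
g_k=\big(1-\tfrac34\zeta(t)\varphi_k(y)\big)g_0.
$$
Then $g_k^{\pm1}$ is bounded in $W^{1,n-1}$ and converges to $g_0^{\pm1}$ in $L^1$. If $n\ge3$, the convergence is strong in $W^{1,n-1}$. However, the segment $[0,1]\times\{0\}$ has $g_k$-length $\frac12$. This proves the assertions about $\mathcal A^p$.

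### The class $\mathcal B^{p,q}$ with $\kappa\ge1$

The construction rests on Whitney's idea of a function that is nonconstant on an arc of critical points [W]. Put
$$
\nu_-=\frac{p-n+1}{2p-1}\quad\big(\nu_-=\tfrac12\text{ if }p=\infty\big),\qquad \nu_+=\frac{n-1}{2q+1}.
$$
Then $\nu_-\le\frac12$ and $\nu_+>0$. A direct calculation shows that $\nu_+-\nu_-$ has the sign of $\kappa-1$. If $\kappa>1$, choose $\nu\in(0,1)$ with $\nu_-<\nu<\nu_+$. If $\kappa=1$, let $\nu=\nu_-=\nu_+$.

Take a planar von Koch arc $\Gamma:[0,1]\to\mathbb R^2\subset\mathbb R^n$ of dimension $1+\nu$ (see [As]). It satisfies
$$
c|t-t'|\le|\Gamma(t)-\Gamma(t')|^{1+\nu}\le C|t-t'|.
$$
For $0<s\le1$, let $E_s=\Gamma([0,s])$. Let $D_s$ be a regularized distance to $E_s$ [St, Chapter VI]. It is Lipschitz on $M$, smooth off $E_s$, and comparable to $\operatorname{dist}(\cdot,E_s)$, with constants independent of $s$. Covering $E_s$ by $C(1+st^{-1-\nu})$ balls of radius $t$ gives
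$$
\operatorname{Vol}\{D_s\le t\}\le C(t^n+s\,t^{n-1-\nu}). \tag{15}
$$

*A lower bound.* Prescribe the value $t$ and the gradient $0$ at $\Gamma(t)$. These data satisfy the hypotheses of Whitney's $C^{1,\nu}$ extension theorem [St, Chapter VI, Theorem 4]. After a cutoff we obtain $U\in C^{1,\nu}(M)$ with
$$
U(\Gamma(t))=t,\qquad |\nabla U|\le C\operatorname{dist}(\cdot,E_1)^\nu\le CD_s^\nu.
$$
Integrating $dU$ along curves shows that every continuous $g\ge cD_s^{2\nu}g_0$ satisfies
$$
d_g(\Gamma(0),\Gamma(s))\ge c's. \tag{16}
$$

*An upper bound.* For $0<\tau\le1$, fix a smooth positive function $\Theta_\tau$ on $[0,\infty)$ that equals $\tau^2$ on $[0,1]$ and $t^{2\nu}$ for $t\ge2$. For $\delta^{1+\nu}\le s$, define the smooth metrics
$$
g_{s,\delta,\tau}=\delta^{2\nu}\,\Theta_\tau(D_s/\delta)\,g_0.
$$
Inscribe in $E_s$ a polygon with at most $Cs\delta^{-1-\nu}$ sides, each of length at most $c\delta$, so that it lies in $\{D_s\le\delta\}$. On this set lengths are multiplied by $\tau\delta^\nu$. Hence
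$$
d_{g_{s,\delta,\tau}}(\Gamma(0),\Gamma(s))\le C\tau s, \tag{17}
$$
with $C$ independent of $\tau$.

Estimate (16) applies both to $D_s^{2\nu}g_0$ and to $g_{s,\delta,1}$. Fix $\tau_0$ so small that the bound in (17) is at most half the bound in (16). For $\tau\in\{\tau_0,1\}$,
$$
|\nabla g_{s,\delta,\tau}|\le C\max(D_s,\delta)^{2\nu-1},\qquad|g_{s,\delta,\tau}^{-1}|\le C\max(D_s,\delta)^{-2\nu}. \tag{18}
$$

**Suppose $\kappa>1$.** Take $s=1$ and $g=D_1^{2\nu}g_0$. The metrics $g_{1,\delta,\tau}$ agree with $g$ outside $V_\delta=\{D_1\le2\delta\}$. Summing over dyadic shells with (15), we get
$$
\int_{V_\delta\setminus E_1}\big(|\nabla g|^p+|\nabla g_{1,\delta,\tau}|^p\big)\le C\delta^{\,n-1-\nu+(2\nu-1)p}=C\delta^{(2p-1)(\nu-\nu_-)}
$$
and
$$
\int_{V_\delta}\big(|g^{-1}|^q+|g_{1,\delta,\tau}^{-1}|^q\big)\le C\delta^{\,n-1-\nu-2\nu q}=C\delta^{(2q+1)(\nu_+-\nu)}.
$$
Both exponents are positive. If $p=\infty$, then $\nu>\frac12$, and the first estimate is replaced by the uniform bound $C\delta^{2\nu-1}$.

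Thus, as $\delta\to0$, we have $g_{1,\delta,\tau}\to g$ in $W^{1,p}$ and $g_{1,\delta,\tau}^{-1}\to g^{-1}$ in $L^q$, for both values of $\tau$. By (16) and (17), the choice $\tau=\tau_0$ proves assertion 2. Comparing the two values of $\tau$ shows that (1) fails among smooth metrics.

**Suppose $\kappa=1$.** Take $s=1/j$ and $\delta=2^{-j}$. By (18), both $|\nabla g_{s,\delta,\tau}|^p$ and $|g_{s,\delta,\tau}^{-1}|^q$ are at most $C\max(D_s,\delta)^{1+\nu-n}$. By (15), their integrals are at most
$$
C\sum_{i=0}^{j}\big(2^{-i(1+\nu)}+1/j\big)\le C.
$$
If $p=\infty$, then $\nu=\frac12$ and the gradients are uniformly bounded instead.

So $g_{s,\delta,1}$ and $g_{s,\delta,\tau_0}$ lie in a fixed class $\mathcal B^{p,q}(\Lambda)$. They differ by at most $C2^{-2\nu j}$ in $L^1$, while their distances differ by at least $c/j$. This contradicts (1) for every $\theta>0$. ∎

## 6. Proof of Corollary 3

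We use three known facts.

1. **Integrability** [ACT, Theorem 1.2]. Let $g=u^{4/(n-2)}g_0$ be smooth. Suppose $\int|R_g|^{n/2}dV_g\le\Lambda$, and $\|(R_g)_+\|_{L^{n/2}(B(x,r_0),dV_g)}\le Y_n-\delta_0$ for all $x$, where $r_0,\delta_0>0$. Then $w=u^{2n/(n-2)}$ is an $A_\infty$ weight with constants depending only on $g_0,r_0,\delta_0,\Lambda$. In particular, if $\int w=1$, then $\int(w^{1+\xi}+w^{-\xi})\le C$ for uniform $\xi,C>0$.

2. **$\varepsilon$-regularity** [DLX, Lemma 4.2]. Let $1<s<n/2$, and let $u>0$ solve $-\Delta u=Vu$ on a small ball. If $\|V\|_{L^{n/2}}$ is below a threshold depending on $s$ and $g_0$, then $cu$ and $(cu)^{-1}$ are bounded in $W^{2,s}$ on a smaller concentric ball. Here $-\log c$ is the mean of $\log u$ on that ball.

3. **Morrey's estimate for lengths.** If $\omega\ge0$ is Borel and $t>n$, then $d_{\omega^2g_0}\le C\|\omega\|_{L^t}\,d_0^{\,1-n/t}$ (compare [Al]). To see this for nearby $x,y$, average the lengths of the broken $g_0$-geodesics from $x$ to $y$ through the points of $B(x,d_0(x,y))$. The average is at most
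$$
C\int_{B(x,3d_0(x,y))}\omega(z)\big(d_0(x,z)^{1-n}+d_0(y,z)^{1-n}\big)dz,
$$
and Hölder's inequality applies.

Since $M$ is compact, the assumption on $\mu_+$ gives the hypothesis of fact 1 for all large $k$. So $u_k^{2/(n-2)}$ is bounded in $L^t$ for some $t>n$, and $\log u_k$ is bounded in $L^1$.

Pass to a subsequence along which $|R_k|^{n/2}dV_{g_k}$ converges weakly, and fix $s$ close to $n/2$. Apply fact 2 to the equation
$$
-\tfrac{4(n-1)}{n-2}\Delta u_k=\big(R_ku_k^{4/(n-2)}-R_{g_0}\big)u_k.
$$
It shows that $u_k^{\pm1}$ is bounded in $W^{2,s}_{\rm loc}(M\setminus\Sigma)$, where $\Sigma$ is the finite set of large atoms of the limit measure. Along a further subsequence, $u_k\to u>0$ almost everywhere. The higher integrability gives convergence in $L^{2n/(n-2)}$.

For small $\delta>0$, choose a smooth $\chi:M\to[0,1]$ that vanishes near $\Sigma$ and equals $1$ outside the $\delta/2$-neighbourhood of $\Sigma$. Put
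$$
\tilde g_k=u_k^{4\chi/(n-2)}g_0,\qquad\tilde g=u^{4\chi/(n-2)}g_0.
$$
The space $W^{2,s}$ embeds in $W^{1,ns/(n-s)}$ and in $L^{ns/(n-2s)}$. These exponents tend to $n$ and $\infty$ as $s\to n/2$. So for $s$ close enough to $n/2$, Hölder's inequality shows that $\tilde g_k^{\pm1}$ is bounded in $W^{1,n-1/2}(M)$, for each fixed $\chi$. By Theorem 1, $d_{\tilde g_k}\to d_{\tilde g}$ uniformly. Also $g\in W^{1,n-1/2}_{\rm loc}(M\setminus\Sigma)$, so $d_g$ is defined by Lebesgue values as before.

By fact 3, each closed ball of radius $\delta$ centred in $\Sigma$ has diameter at most $C\delta^{1-n/t}$ for each of $g_k,\tilde g_k,g,\tilde g$. The constant does not depend on $k$ or $\chi$. Given a curve, replace its arc between the first entry into such a ball and the last exit from it by a short path. Repeat this along the rest of the curve. Each ball is used at most once, so
$$
|d_{g_k}-d_{\tilde g_k}|+|d_g-d_{\tilde g}|\le C\,(\#\Sigma)\,\delta^{1-n/t}.
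$$
Letting $k\to\infty$ and then $\delta\to0$ gives $d_{g_k}\to d_g$ uniformly.

If $x\ne y$, choose a small closed annulus about $x$ that separates $x$ from $y$ and misses $\Sigma$. For small $\delta$ we have $g=\tilde g$ near this annulus. By the lower bound in Theorem 1, every curve crossing it has $g$-length at least a fixed positive number. Hence $d_g(x,y)>0$.

Optimality follows from the standard example recalled in [ACT]. Pull back the unit-volume round metric by Möbius dilations that concentrate at a point $x$. Then $\mu_+=Y_n^{n/2}\delta_x$. The distances tend to zero away from $x$ while the diameter stays constant, so no subsequence converges uniformly. ∎
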